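\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{{\sf V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Phase transitions on arbitrary graphs]
{Phase transitions of Gibbs random fields with unbounded spins on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real-valued spins with an even anharmonic potential, coupled by the
graph Laplacian, are studied on an arbitrary locally finite weighted
graph. It is proven that a phase transition occurs, as the wells of
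the potential are deepened, if and only if it occurs in an explicit
Bernoulli percolation built from the resolvent of the Laplacian. For
the $\varphi^4$ model and its polynomial relatives, in the whole
uniqueness regime, all Gibbs random fields are described without any
growth condition, and the stochastic dynamics is shown to be ergodic.
The last part of the paper relates the criterion to ordinary
percolation. It is equivalent to $p_c<1$ if vertices of large degree
are never adjacent. However, there is a graph on which the Ising model
is ordered at every temperature, whereas the anharmonic model is never
ordered.
\end{abstract}
\maketitle

\section{Introduction and paper overview}

\subsection{Introduction}

A basic problem in the theory of Gibbs random fields \cite{Ge} is to
decide from the geometry of a graph whether a model on it can have
more than one phase. For the Ising model the answer is known: a phase
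transition occurs if and only if the threshold $p_c$ of Bernoulli bond
percolation is less than one, see H\"aggstr\"om \cite{Ha}. No bound on
the degrees is needed for this.

For unbounded spins, even the existence of Gibbs fields needs an
argument. On $\mathbb{Z}^d$ it was given by Lebowitz and Presutti
\cite{LP}. Kondratiev, Kozitsky and Pasurek \cite{KKP} constructed
tempered Gibbs fields on unbounded degree graphs with a summability
property. They left uniqueness and the ergodicity of the stochastic
dynamics as the next problems. Panagiotis and Veitch \cite{PV}
recently obtained regularity estimates and constructed the plus phase
on general graphs, provided the total coupling at a vertex is
uniformly bounded. Under such a bound, order can be transferred from
the Ising model by comparing single-spin measures \cite{BS,BLP}.
Dynamics on unbounded degree graphs were constructed in \cite{CD}, and
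a logarithmic Sobolev inequality for $\varphi^4$ models with bounded
susceptibility was proven in \cite{BD}.

Here we treat the model in which neighboring spins are joined by
harmonic springs. This is the discrete version of a Euclidean field
governed by a Laplace--Beltrami operator, and also the standard
oscillating network; these are the applications which motivated
\cite{KKP}. We impose no restriction on the degrees, on the growth of
the graph, or on the strength of the springs. We obtain:
\begin{itemize}
\item[(a)] a necessary and sufficient geometric condition for a phase
transition;
\item[(b)] a description of all Gibbs fields, tempered or not, for a
class of polynomial potentials, whenever the tempered one is unique;
\item[(c)] ergodicity of the stochastic dynamics in the same setting;
\item[(d)] a proof that the condition in (a) is equivalent neither to
bond nor to site percolation, so that unbounded spins and Ising spins
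order on different classes of graphs.
\end{itemize}
Result (b) is a nonlinear counterpart of the description of Gaussian
Gibbs fields by solutions of a linear equation, due to Rozanov,
Dobrushin and K\"unsch, see \cite[Chapter 13]{Ge}. It appears to be
new even on $\mathbb{Z}^d$.

\subsection{The paper overview}

The model is given by the formal Hamiltonian
\begin{equation}\label{H}
H(\omega)=\frac12\sum_{\langle x,y\rangle}J_{xy}[\omega(x)-\omega(y)]^2
+\sum_x V(\omega(x)),\qquad V(u)=U(u)-ru^2,
\end{equation}
where $U$ is even and superquadratic. Let $L$ be the Laplacian with
conductances $J_{xy}$, and let $R=(1+L)^{-1}$. Join every two vertices
$x,y$, adjacent or not, independently with probability
$1-e^{-bR(x,y)}$. Theorem \ref{T1} says that (\ref{H}) has several
tempered Gibbs fields for large $r$ if this random graph percolates
for some $b$, and exactly one for every $r$ otherwise.

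The usual comparison with the Ising model loses too much here.
Expanding the squares in (\ref{H}) puts the factor
$\exp(-\frac12u^2\sum_yJ_{xy})$ into the single-spin measure, which
therefore collapses to zero at vertices of large degree. We start
instead from the double Gaussian potential $u^2/2-\log\cosh(au)$. It
is known to reduce exactly to an Ising model with resolvent couplings,
see K\"ulske \cite{Ku} and K\"ulske and Redig \cite{KR}. This gives an
upper bound for the magnetization. It does not give a lower bound
directly, since every superquadratic potential confines the spins more
strongly. The main step is Lemma \ref{key}: the Gaussian tails can be
cut off completely, at a place which does not depend on the graph,
without decreasing the magnetization. Its proof uses duplicate
variables \cite{Le} and a differential inequality in the spirit of
\cite{AG}. It was suggested by the monotonicity of the fourth Ursell
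function \cite{CJN}, although that result is not used.

Section \ref{S2} contains the setup and the statements (a) and (d).
Section \ref{S3} contains the statements (b) and (c). The basic
theorem is proven in Section \ref{S4}, and its extensions in Section
\ref{S5}. Section \ref{S6} deals with the graph-theoretical part.

\section{The setup and the basic theorem}\label{S2}

\subsection{The model}

Let ${\sf G}=(\VV,{\sf E})$ be a graph. We write $x\sim y$ for adjacent
vertices, $n(x)$ for the degree of $x$, and $\La\Subset\VV$ for finite
non-void subsets.

\begin{assumption}\label{A}
{\rm (i)} The graph is infinite, connected and locally finite. The
numbers $J_{xy}=J_{yx}$ are positive if $x\sim y$ and zero otherwise.

{\rm (ii)} The function $U\in C^2(\R)$ is even, $U'(u)/u\to+\infty$ as
$u\to\infty$, and $r\in\R$.
\end{assumption}

Let $\Omega=\R^\VV$ carry the product topology. For $\La\Subset\VV$ and
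$\xi\in\Omega$, let $\pi_\La(\cdot|\xi)$ be the probability measure
under which $\omega=\xi$ off $\La$, and the spins in $\La$ have
Lebesgue density proportional to $e^{-H_\La}$. Here $H_\La$ consists of
the terms of (\ref{H}) which involve a vertex of $\La$.

\begin{definition}
A probability measure $\mu$ on $\Omega$ is a Gibbs random field if
$\mu=\int\pi_\La(\cdot|\xi)\mu({\rm d}\xi)$ for all $\La\Subset\VV$. It
is tempered if $\sup_x\mu(|\omega(x)|)<\infty$. The corresponding sets
are denoted by $\GG$ and $\GG^{\rm t}$.
\end{definition}

This temperedness differs from the weighted support condition of
\cite{KKP}, which is tied to a growth assumption on the graph. Theorem
\ref{T3} describes the fields which it leaves out.

Set $(Lf)(x)=\sum_yJ_{xy}[f(x)-f(y)]$. Let $L_\La$ be the
$\La\times\La$ block of $L$, which is positive definite, and let
$R_\La=(1+L_\La)^{-1}$, extended by zero off $\La\times\La$. The Neumann
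series gives
\begin{equation}\label{path}
R_\La(x,y)=\sum_{x_0,\dots,x_k}\ \prod_{i=1}^kJ_{x_{i-1}x_i}
\prod_{i=0}^k\Big(1+\sum_zJ_{x_iz}\Big)^{-1},
\end{equation}
where the sum runs over all paths in $\La$ from $x$ to $y$. For
$x\in\La$ and $y\notin\La$, put
\[
P_\La(x,y)=\sum_{z\in\La}R_\La(x,z)J_{zy},\qquad
g_\La(x)=\sum_{y\notin\La}P_\La(x,y)=1-\sum_{z\in\La}R_\La(x,z).
\]
The last equality follows from $L1=0$. Since $R_\La\ge0$, we have the
maximum principle: if $(1+L)f\le c$ in $\La$, then
\begin{equation}\label{MP}
f(x)\le c\,[1-g_\La(x)]+\sum_{y\notin\La}P_\La(x,y)f(y),\qquad x\in\La.
\end{equation}
As $\La\uparrow\VV$, the kernels $R_\La$ increase to a symmetric and
strictly positive kernel $R$, and $g_\La$ decreases to
$g=1-\sum_yR(\cdot,y)\ge0$. Thus, $R(x,\cdot)$ is the distribution of
the random walk with jump rates $J_{xy}$ at an exponential time of mean
one. The case $g\equiv0$ is that of stochastic completeness \cite{KL}.

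\begin{definition}\label{perc}
Resolvent percolation of intensity $b>0$ is the random graph on
$\VV\cup\{\infty\}$ in which, independently, each pair
$\{x,y\}\subset\VV$ is open with probability $1-e^{-bR(x,y)}$, and each
pair $\{x,\infty\}$ is open with probability $1-e^{-bg(x)}$. By
$\theta_b(x)$ we denote the probability that the cluster of $x$ is
infinite or contains $\infty$. We set
$b_c=\inf\{b:\theta_b\not\equiv0\}\in[0,\infty]$.
\end{definition}

\subsection{The basic result}

\begin{theorem}[{\sc Basic}]\label{T1}
Under Assumption \ref{A}, the set $\GG^{\rm t}$ is non-void. There are
finite functions $\bar b(r)$ and $\bar r(b)$, which depend on $U$ but
not on ${\sf G}$ or $J$, such that:
\begin{itemize}
\item[(a)] if $\theta_{\bar b(r)}\equiv0$, then $\GG^{\rm t}$ is a
singleton;
\item[(b)] if $\theta_b\not\equiv0$ and $r\ge\bar r(b)$, then some
$\mu\in\GG^{\rm t}$ has $\mu(\omega(x))>0$ for all $x$, and hence
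differs from its image under $\omega\mapsto-\omega$.
\end{itemize}
In particular, $\GG^{\rm t}$ has more than one element for some $r$ if
and only if $b_c<\infty$.
\end{theorem}

Let $p_c$ and $p_c^{\rm site}$ be the thresholds of Bernoulli bond and
site percolation on ${\sf G}$.

\begin{theorem}\label{T2}
Let $J_{xy}=1$ on all edges.
\begin{itemize}
\item[(a)] If $b_c<\infty$, then $p_c<1$.
\item[(b)] If $\sup_{x\sim y}\min\{n(x),n(y)\}<\infty$, then
$b_c<\infty$ if and only if $p_c<1$.
\item[(c)] There is a graph with $p_c=0$ and $b_c=\infty$, and a graph
with $p_c^{\rm site}=1$ and $b_c<\infty$.
\end{itemize}
\end{theorem}

We add several remarks.
\begin{itemize}
\item The criterion does not involve $U$. By rescaling the spins, a
change of temperature amounts to a change of $U$. Hence $b_c=\infty$
gives uniqueness at all temperatures. For $b_c<\infty$, order is
obtained by increasing $r$. We do not claim that cooling a fixed double
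well produces it on every such graph.
\item Theorem \ref{T2}(b) covers the repulsive graphs of \cite{KKP}. It
also covers graphs of bounded degree, where the conclusion is
accessible by the methods of \cite{BLP,PV}.
\item On the first graph in Theorem \ref{T2}(c), the Ising model has
several phases at every temperature, while (\ref{H}) has exactly one
tempered phase for all $U$ and $r$. The reason is that continuous spins
can spread a domain wall over many layers of a dense graph.
\end{itemize}

\section{Extensions}\label{S3}

In this section,
\begin{equation}\label{poly}
U(u)=\sum_{k=2}^m\lambda_ku^{2k},\qquad m\ge2,\quad\lambda_k\ge0,\quad
\lambda_m>0.
\end{equation}

\subsection{Beyond temperedness}

Let $\mathcal H$ be the set of all solutions $h\in\Omega$ of
\begin{equation}\label{cl}
Lh+h+U'(h)=0 .
\end{equation}
No growth condition is imposed, and the equation does not involve $r$.
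By strict convexity, there is exactly one $h_\La^\xi\in\Omega$ which
solves (\ref{cl}) in $\La$ and equals $\xi$ off $\La$. For
$h\in\mathcal H$, we set
\[
\GG_h=\Big\{\mu\in\GG:\ \sup_x\mu\big(|\omega(x)-h(x)|\big)<\infty\Big\},
\qquad\text{so that }\ \GG_0=\GG^{\rm t}.
\]

\begin{theorem}\label{T3}
Let $U$ be as in (\ref{poly}).
\begin{itemize}
\item[(a)] For every $\kappa>0$, there is $C=C(\kappa,U,r)$ such that,
for all $\La$, $\xi$ and $x$,
\[
\int\exp\big(\kappa|\omega(x)-h_\La^\xi(x)|\big)\,
\pi_\La({\rm d}\omega|\xi)\le C .
\]
Hence a sequence $\pi_{\La_n}(\cdot|\xi_n)$ is tight if and only if
$\sup_n|h_{\La_n}^{\xi_n}(x)|<\infty$ for each $x$.
\item[(b)] If $g\equiv0$, the sets $\GG_h$, $h\in\mathcal H$, are
non-void and disjoint, and every extreme element of $\GG$ belongs to one
of them.
\item[(c)] If $\GG^{\rm t}$ is a singleton, then $g\equiv0$, each
$\GG_h$ consists of one measure $\mu_h$, and $h\mapsto\mu_h$ is a
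bijection of $\mathcal H$ onto the set of extreme elements of $\GG$.
\end{itemize}
\end{theorem}

Every Gibbs field is a mixture of extreme ones \cite[Chapter 7]{Ge}, so
(c) describes the whole of $\GG$. On $\mathbb Z^d$, a solution of
(\ref{cl}) is determined by its values on two adjacent hyperplanes, and
these values are arbitrary. Part (a) complements the growth criteria of
\cite{PV}, which were shown there to be optimal for nonnegative
boundary conditions.

\subsection{Stochastic dynamics}

Let $B(x)$, $x\in\VV$, be independent Brownian motions. Consider
\begin{equation}\label{sde}
{\rm d}\omega_t(x)=-\big[(L\omega_t)(x)+V'(\omega_t(x))\big]{\rm d}t
+\sqrt2\,{\rm d}B_t(x),\qquad x\in\VV .
\end{equation}

\begin{theorem}\label{T4}
Let $U$ be as in (\ref{poly}), let $\GG^{\rm t}$ be a singleton, and let
$h\in\mathcal H$. Let $\omega_0$ be independent of $B$, with
$\sup_x\E|\omega_0(x)-h(x)|<\infty$. Then (\ref{sde}) has a pathwise
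unique solution such that
$\sup_{x,\,t\le T}\E|\omega_t(x)-h(x)|<\infty$ for all $T$. The measure
$\mu_h$ is stationary, and the law of $\omega_t$ converges weakly to
$\mu_h$ as $t\to\infty$.
\end{theorem}

No spectral gap is assumed, and no rate of convergence is claimed. On a
graph with $b_c=\infty$, Theorems \ref{T3}(c) and \ref{T4} apply for all
$r$.

\section{Estimates for the local specification}\label{S4}

In this section, $e^{-V(u)}$ may be replaced by vertex-dependent
densities $\rho_x(u)\le Ce^{-cu^2}$, $c>0$. We write $\rho_x=e^{-V_x}$
when they are positive. Expectation in $\pi_\La(\cdot|\xi)$ is denoted
by $\langle\cdot\rangle$, and
\[
m_\La^\xi(x)=m_\La^\xi(x;\rho)=\langle\omega(x)\rangle .
\]
A number in place of $\xi$ stands for a constant configuration.

\subsection{Moment estimates}

\begin{lemma}\label{mom}
Suppose that $|\xi|\le K$ off $\La$, and that $V_x\in C^1(\R)$ satisfy
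\begin{equation}\label{K}
\sgn(u)V_x'(u)\ge|u|\qquad\text{for }|u|\ge K .
\end{equation}
Then $\langle e^{\kappa|\omega(x)|}\rangle\le C(\kappa,K)$ for every
$\kappa>0$. The constant does not depend on ${\sf G}$, $J$, $\La$ or
$x$.
\end{lemma}

\begin{proof}
The function $\psi(u)=\cosh(\kappa(|u|-K)_+)$ is convex, and $\psi'$ is
locally Lipschitz. By (\ref{K}), $\psi'V_x'\ge0$. Moreover,
$\psi'V_x'-\psi''\ge\psi-c$ a.e., for some $c=c(\kappa)\ge1$, because
$\kappa v\sinh\kappa v-(\kappa^2+1)\cosh\kappa v$ is bounded from below
on $v\ge0$. Integration by parts in $\omega(x)$, $x\in\La$, gives
\[
\big\langle\psi'(\omega(x))\,[V_x'(\omega(x))+(L\omega)(x)]\big\rangle
=\big\langle\psi''(\omega(x))\big\rangle .
\]
Since $\psi'(u)(u-v)\ge\psi(u)-\psi(v)$, the function
$f(y)=\langle\psi(\omega(y))\rangle$ obeys $(1+L)f\le c$ in $\La$. Also,
$f=1$ off $\La$. By (\ref{MP}), $f\le c$. Finally,
$e^{\kappa|u|}\le2e^{\kappa K}\psi(u)$.
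\end{proof}

The kernels $\pi_\La$ preserve bounded continuous functions. Hence weak
limit points of $\pi_\La(\cdot|\xi)$ as $\La\uparrow\VV$ are Gibbs
fields. For constant $\xi$, Lemma \ref{mom} shows that such limit points
exist, that they are tempered, and that first moments converge.

\subsection{Correlation inequalities}

We say that $V_x\in C^1(\R)$ is of {\it GHS type} if it is even and
$V_x'$ is convex on $[0,\infty)$. Adding a multiple of $u^2$ does not
affect this property. Besides the Griffiths inequalities for Ising
spins, we use the following known facts about finite systems with
ferromagnetic pair interactions.

\begin{proposition}\label{known}
\begin{itemize}
\item[(i)] {\rm (FKG)} The measure $\pi_\La(\cdot|\xi)$ is
stochastically increasing in $\xi$.
\item[(ii)] {\rm (GHS, \cite{EMN})} If every spin is an Ising spin or
has a potential of GHS type, and the external fields are nonnegative,
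then all joint cumulants of third order are nonpositive.
\item[(iii)] {\rm (\cite[Theorem 1.1]{ABBD}, extending \cite{DSS})} If
the potentials are $C^3$, unbounded above and of GHS type, then
$m_\La^{h+\zeta}-m_\La^{h-\zeta}\le2m_\La^\zeta$ for all $h\in\Omega$ and
$\zeta\ge0$.
\item[(iv)] {\rm (Fortuin--Kasteleyn comparison, \cite[Chapter 3]{Gr})}
Consider Ising spins with couplings $K_e\ge0$, one of which is frozen to
$+1$. Then $\langle\sigma(x)\rangle$ lies between the probabilities that
$x$ is joined to the frozen vertex in Bernoulli percolation with
parameters $1-e^{-K_e}$ and $1-e^{-2K_e}$.
\end{itemize}
\end{proposition}

In (ii), potentials of quadratic growth are covered by adding
$\varepsilon u^4$ and letting $\varepsilon\downarrow0$. In (iv), we have
weakened the usual lower parameter by means of $\tanh K\ge1-e^{-K}$.
Part (iii) is not needed for Theorems \ref{T1} and \ref{T2}.

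Now let the $\rho_x$ be even, and let $\xi\ge0$. Take two independent
samples $\omega,\omega'$ of $\pi_\La(\cdot|\xi)$, and put
$s=(\omega+\omega')/2$, $d=(\omega-\omega')/2$. Their joint density is
proportional to
\begin{equation}\label{dup}
\exp\Big(-\sum_{\langle y,z\rangle}J_{yz}\big[(s_y-s_z)^2+(d_y-d_z)^2\big]\Big)
\prod_{y\in\La}\rho_y(s_y+d_y)\rho_y(s_y-d_y),
\end{equation}
where the sum is over edges meeting $\La$, and $s=\xi$, $d=0$ off $\La$.
The product is even in each $s_y$ and in each $d_y$. Given $|s|$ and
$|d|$, the signs of $s$ and of $d$ are therefore independent Ising
ferromagnets, in a nonnegative field and in zero field, respectively.
By the first Griffiths inequality,
\begin{equation}\label{pos}
\E[d_od_xs_x\,Q]\ge0\qquad\text{for every }Q=Q(|s|,|d|)\ge0
\end{equation}
and $o,x\in\La$, whenever the expectation exists. Moreover,
\begin{equation}\label{cov}
{\rm Cov}\big(\omega(o),f(\omega(x))\big)
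=\E\big[d_o\,\big(f(s_x+d_x)-f(s_x-d_x)\big)\big].
\end{equation}

The first consequence is standard, cf. \cite{BS}.

\begin{lemma}\label{comp}
Let $\xi\ge0$, let $\rho$ be even, and let $f\ge0$ be even, bounded and
nonincreasing on $[0,\infty)$. Then
$m_\La^\xi(o;f\rho)\le m_\La^\xi(o;\rho)$.
\end{lemma}

\begin{proof}
We have $f(s_x+d_x)-f(s_x-d_x)=-s_xd_xQ$ with $Q$ as in (\ref{pos}). So
the covariance (\ref{cov}) is nonpositive, and inserting the factor $f$
at one vertex does not increase $m_\La^\xi(o)$. Do this at each vertex
in turn.
\end{proof}

\begin{lemma}\label{ghs}
Let all $V_x$ be of GHS type.
\begin{itemize}
\item[(a)] Suppose that (\ref{K}) holds, and put
$C_j(K)=(2j+1)!\,C(1,K)$. Then
\begin{align*}
\langle\omega(o)\omega(x)^{2j+1}\rangle&\le C_j(K)\langle\omega(o)\omega(x)\rangle
&&\text{if }\xi=0,\\
\langle\omega(x)^{2j+1}\rangle&\le C_j(K)\langle\omega(x)\rangle
&&\text{if }\xi=a\in[0,K].
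\end{align*}
\item[(b)] Let $a>0$, and let $\zeta\ge0$ be a random configuration with
$\sup_y\E\zeta(y)\le ca$. Then $\E\,m_\La^\zeta(x)\le(1+c)\,m_\La^a(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the first case put $X=\omega(o)$. In the second, replace the
boundary value $a$ by $aX$, where $X$ is an additional Ising spin. This
does not change the law of $|\omega(x)|$, and it turns the odd moments
of $\omega(x)$ into $\langle X\omega(x)^{2j+1}\rangle$. In both cases we
have a ferromagnet in zero field. By GHS, the function
\[
v\mapsto\langle Xe^{v\omega(x)}\rangle/\langle e^{v\omega(x)}\rangle
\]
is concave on $[0,\infty)$. It vanishes at zero, so
\[
\langle X\sinh\omega(x)\rangle\le
\langle X\omega(x)\rangle\langle\cosh\omega(x)\rangle .
\]
All terms in the power series of the left-hand side are nonnegative, by
the first Griffiths inequality. Now apply Lemma \ref{mom}.

(b) On the set $\xi\ge0$, the function $\xi\mapsto m^\xi=m_\La^\xi(x)$ is
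increasing by FKG, and concave in nonnegative directions by GHS. It
vanishes at $\xi=0$. Let $\partial_y$ denote the derivative in $\xi(y)$.
Then
\[
m^\zeta\le m^{a+\zeta}\le m^a+\sum_y\zeta(y)\,\partial_ym^a,
\qquad a\sum_y\partial_ym^a\le m^a .
\]
Take the expectation.
\end{proof}

Let $\mathcal T$ be the class of bounded increasing Lipschitz functions
of finitely many spins. Every smooth compactly supported function of
finitely many spins is a difference of two of them. Hence $\mathcal T$
determines probability measures and their weak convergence.

\begin{lemma}\label{uniq}
Let $\mu,\mu'\in\GG$ and $h\in\Omega$. Let $(\xi,\xi')$ have the law
$\mu\otimes\mu'$, and put $\zeta=|\xi-h|+|\xi'-h|$. If
$\E[m_\La^{h+\zeta}(x)-m_\La^{h-\zeta}(x)]\to0$ as $\La\uparrow\VV$ for
every $x$, then $\mu=\mu'$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal T$ depend on the spins in $\Delta\Subset\VV$. By FKG,
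both $\pi_\La(f|\xi)$ and $\pi_\La(f|\xi')$ lie between
$\pi_\La(f|h-\zeta)$ and $\pi_\La(f|h+\zeta)$. A monotone coupling of
the last two measures gives
\[
|\mu(f)-\mu'(f)|\le C_f\sum_{x\in\Delta}
\E\big[m_\La^{h+\zeta}(x)-m_\La^{h-\zeta}(x)\big]\to0 .\qedhere
\]
\end{proof}

\subsection{Comparison with percolation}

For $a>0$ and $0\le t\le1/16$, define
\[
\varrho_0(u)=e^{-u^2/2}\cosh(au),\qquad
\varrho_t(u)=(1-tu^2)_+\,e^{2tu^2}\varrho_0(u).
\]
Let $\theta_{b,\La}$ be as in Definition \ref{perc}, with $\VV,R,g$
replaced by $\La,R_\La,g_\La$. Put
\[
\Theta_{b,\La}(x)=1-\sum_{y\in\La}R_\La(x,y)[1-\theta_{b,\La}(y)],\qquad
\Theta_b(x)=g(x)+\sum_yR(x,y)\theta_b(y).
\]
If $\theta_b\equiv0$, then $g\equiv0$ and $\Theta_b\equiv0$. Otherwise
$\Theta_b>0$ everywhere.

\begin{lemma}\label{DG}
We have $\Theta_{b,\La}\downarrow\Theta_b$ as $\La\uparrow\VV$, and
\[
a\,\Theta_{a^2,\La}(x)\le m_\La^a(x;\varrho_0)\le a\,\Theta_{2a^2,\La}(x),
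\qquad x\in\La .
\]
\end{lemma}

\begin{proof}
No open pair leaves a set $S\subset\La$ with probability
$e^{-b\Phi_\La(S)}$, where
\begin{equation}\label{Phi}
\Phi_\La(S)=|S|-\sum_{y,z\in S}R_\La(y,z).
\end{equation}
Therefore
\[
1-\theta_{b,\La}(x)=\sum_{S:\ x\in S\subset\La}
\PP_\La(\text{the open pairs in $S$ connect $S$})\,e^{-b\Phi_\La(S)} .
\]
Both factors increase with $\La$ to their counterparts for $R$. By
monotone convergence, $\theta_{b,\La}\downarrow\theta_b$, and then
$\Theta_{b,\La}\downarrow\Theta_b$.

Next, write $2\cosh(a\omega(y))=\sum_{\sigma(y)=\pm1}e^{a\sigma(y)\omega(y)}$.
Put $j(y)=\sum_{z\notin\La}J_{yz}$, so that $R_\La j=g_\La$. The joint
weight of $(\omega,\sigma)$ is proportional to
\[
\exp\big[-\tfrac12(\omega,(1+L_\La)\omega)+a(\omega,\sigma+j)\big].
\]
Given $\sigma$, the field $\omega$ is Gaussian with mean
$a(R_\La\sigma+g_\La)$. The marginal of $\sigma$ is the Ising model with
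couplings $a^2R_\La(y,z)$ and fields $a^2g_\La(y)$. We regard the fields
as couplings to a frozen spin at $\infty$. Proposition \ref{known}(iv)
gives
$\theta_{a^2,\La}(y)\le\langle\sigma(y)\rangle\le\theta_{2a^2,\La}(y)$,
and the claim follows.
\end{proof}

For $t>0$, the density $\varrho_t$ has compact support. The next lemma
shows that passing to it costs no magnetization.

\begin{lemma}\label{key}
For every $a>0$, there is $t_0=t_0(a)\in(0,a^{-2}]$ such that, for all
${\sf G}$, $J$, $\La$ and $o\in\La$, the function
$t\mapsto m_\La^a(o;\varrho_t)$ is nondecreasing on $[0,t_0]$.
\end{lemma}

\begin{proof}
Let $M=C_1(4a)$ be the constant of Lemma \ref{ghs}, and set
\[
t_0=\min\{1/16,\ a^{-2},\ 1/(8M)\}.
\]
Differentiating under the integral, we obtain
\[
\frac{\rm d}{{\rm d}t}m_\La^a(o;\varrho_t)=\sum_{x\in\La}
{\rm Cov}\Big(\omega(o),\ 2\omega(x)^2-\frac{\omega(x)^2}{1-t\omega(x)^2}\Big).
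\]
We show that each term is nonnegative. Fix $x$, and put
\[
w=\big(1-t(s_x+d_x)^2\big)_+\big(1-t(s_x-d_x)^2\big)_+ .
\]
This is a function of $|s_x|$ and $|d_x|$, and
$w\ge1-2t(s_x^2+d_x^2)$. By (\ref{cov}), the term in question equals
$4\,\E[d_od_xs_x(2-1/w)]$.

Let $\E_x$ refer to the duplicated system (\ref{dup}) in which the
factor $(1-tu^2)_+$ is removed from $\varrho_t$ at the single vertex
$x$. Then $\E[\,\cdot\,]=\E_x[\,\cdot\,w]/\E_x[w]$. So our term has the
sign of $\E_x[d_od_xs_x(2w-\mathbb I_{w>0})]$. By (\ref{pos}), this is
at least
\[
\E_x[d_od_xs_x]-4t\,\E_x[d_od_x^3s_x]-4t\,\E_x[d_od_xs_x^3].
\]
Since $8tM\le1$ and $\E_x[d_od_xs_x]\ge0$, it suffices to prove that
\begin{equation}\label{two}
\E_x[d_od_x^3s_x]\le M\,\E_x[d_od_xs_x],\qquad
\E_x[d_od_xs_x^3]\le M\,\E_x[d_od_xs_x].
\end{equation}

At every $y\in\La$, use the identity
\[
2\cosh(a(s_y+d_y))\cosh(a(s_y-d_y))=\cosh(2as_y)+\cosh(2ad_y),
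\]
and expand the product over $y$. This extends $\E_x$ by a random set
$D\subset\La$, consisting of the vertices at which the second summand is
chosen. Given $D$ and $s$, the field $d$ is a system of our form with
couplings $2J$, zero boundary condition, and potentials
\begin{align*}
W_y(v)={}&(1-4t)v^2-\mathbb I_{y\in D}\log\cosh(2av)\\
&+\mathbb I_{y\ne x}\sum_{k\ge1}\frac{t^k}{k}
\big[(s_y+v)^{2k}+(s_y-v)^{2k}\big].
\end{align*}
The series equals $+\infty$ exactly where the density vanishes. Its
partial sums are even polynomials in $v$ with nonnegative coefficients.
If the series is replaced by a partial sum, then $W_y$ is of GHS type,
and
\[
W_y'(v)\ge\tfrac32v-2a\ge v\qquad\text{for }v\ge4a .
\]
Thus Lemma \ref{ghs}(a) applies with $K=4a$. By dominated convergence,
its conclusion also holds for the full series:
\[
\E_x[d_od_x^3\,|\,D,s]\le M\,\E_x[d_od_x\,|\,D,s].
\]
Both sides depend on $s$ only through $|s|$. Given $D$ and $|s|$, the
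signs of $s$ form an Ising ferromagnet in a nonnegative field, so
$\E_x[s_x\,|\,D,|s|]\ge0$. Multiplying by this quantity and averaging
gives the first inequality in (\ref{two}).

For the second one, exchange the roles of $s$ and $d$. Given $D$ and
$d$, the field $s$ has potentials of the same form, with
$\La\setminus D$ in place of $D$, and the boundary condition $a$. Hence
\[
\E_x[s_x^3\,|\,D,d]\le M\,\E_x[s_x\,|\,D,d].
\]
Both sides depend on $d$ only through $|d|$. Multiply by
$\E_x[d_od_x\,|\,D,|d|]\ge0$ and average.
\end{proof}

{\sc Proof of Theorem \ref{T1}.}
Existence was noted after Lemma \ref{mom}.

(a) There are $K,C>0$, depending on $U$ and $r$, such that $V'(u)\ge u$
for $u\ge K$, and $V'(u)\ge-Cu$ on $[0,K]$. Choose $a$ with
$a\tanh(aK)\ge(C+1)K$. By the concavity of $\tanh$,
\[
V'(u)\ge u-a\tanh(au),\qquad u\ge0 .
\]
This means that $e^{-V}/\varrho_0$ is nonincreasing on $[0,\infty)$. Put
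$\bar b(r)=2a^2$.

Let $\mu,\mu'\in\GG^{\rm t}$, and let $\zeta$ be as in Lemma \ref{uniq}
with $h=0$. Then $\sup_y\E\zeta(y)\le ca$ for some finite $c$. The
potential $-\log\varrho_0$ is of GHS type. By Lemmas \ref{comp},
\ref{ghs}(b) and \ref{DG},
\[
0\le\E\,m_\La^\zeta(x;e^{-V})\le\E\,m_\La^\zeta(x;\varrho_0)
\le(1+c)\,a\,\Theta_{2a^2,\La}(x)\to0 .
\]
Since $m_\La^{-\zeta}=-m_\La^\zeta$, Lemma \ref{uniq} gives $\mu=\mu'$.

(b) Put $a=\sqrt b$ and $\ell=t_0(a)^{-1/2}$, and set
$\bar r(b)=\frac12(a^2+\max_{[0,\ell]}U'')$. For $r\ge\bar r(b)$ and
$0\le u<\ell$,
\[
\big(\log\varrho_{t_0}+V\big)'(u)\le a\tanh(au)+U'(u)-2ru\le0 .
\]
For $u\ge\ell$, we have $\varrho_{t_0}(u)=0$. So $\varrho_{t_0}e^V$ is
nonincreasing on $[0,\infty)$. By Lemmas \ref{comp}, \ref{key} and
\ref{DG},
\begin{equation}\label{low}
m_\La^a(x;e^{-V})\ge m_\La^a(x;\varrho_{t_0})\ge m_\La^a(x;\varrho_0)
\ge a\,\Theta_b(x)>0 .
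\end{equation}
Any limit point of $\pi_\La(\cdot|a)$ has the required property.
\hfill$\square$

\section{Proofs of the extensions}\label{S5}

\subsection{The set of all Gibbs fields}

Let $U$ be as in (\ref{poly}), and put $F(u)=u+U'(u)$. For $v\ge1$ and
all $u$, we have $U'(u+v)-U'(u)\ge cv(u^2+v^2)$ with $c>0$. Indeed, the
leading monomial contributes at least $cv(u^2+v^2)^{m-1}$ by
homogeneity, and the other contributions are nonnegative. Now
\[
V'(u+v)-F(u)=U'(u+v)-U'(u)-(2r+1)u-2rv ,
\]
and both $V'$ and $F$ are odd. Hence there is $K=K(U,r)$ such that
\begin{equation}\label{adm}
\sgn(v)\,[V'(u+v)-F(u)]\ge2|v|\qquad\text{for all }u\in\R,\ |v|\ge K .
\end{equation}

\begin{lemma}\label{kato}
If $h$ and $h'$ solve (\ref{cl}) in $\La$, then
\[
|h(x)-h'(x)|\le\sum_{y\notin\La}P_\La(x,y)\,|h(y)-h'(y)|,\qquad x\in\La .
\]
\end{lemma}

\begin{proof}
We have $L|f|\le\sgn(f)Lf$ for every $f$, and $F'\ge1$. Therefore
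$(1+L)|h-h'|\le0$ in $\La$. Apply (\ref{MP}).
\end{proof}

{\sc Proof of Theorem \ref{T3}.}
(a) Let $h=h_\La^\xi$. Substitute $\omega=h+\eta$ in $H_\La$, and use
that $Lh=-F(h)$ in $\La$. The field $\eta$ then has zero boundary
condition, couplings $J$, and potentials
$V_x(v)=V(h(x)+v)-F(h(x))v$. By (\ref{adm}), Lemma \ref{mom} applies to
it.

(b) For $h\in\mathcal H$, we have $h_\La^h=h$. By (a), the measures
$\pi_\La(\cdot|h)$ have limit points, and these lie in $\GG_h$. If
$\GG_h$ meets $\GG_{h'}$, then $h-h'$ is bounded. Lemma \ref{kato} gives
$|h(x)-h'(x)|\le Cg_\La(x)\to0$, so that $h=h'$.

Now let $\mu\in\GG$ be arbitrary. By (a) and the definition of a Gibbs
field,
\begin{equation}\label{near}
\mu\big(|\omega(y)-h_\La^\omega(y)|\big)\le C\qquad
\text{for all }\La\text{ and }y .
\end{equation}
For $\La\subset\La'$, both $h_\La^\omega$ and $h_{\La'}^\omega$ solve
(\ref{cl}) in $\La$, and $h_\La^\omega=\omega$ off $\La$. By Lemma
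\ref{kato} and by (\ref{near}) for $\La'$,
\[
\mu\big(|h_\La^\omega(x)-h_{\La'}^\omega(x)|\big)\le Cg_\La(x),
\qquad x\in\La .
\]
Choose $\La_n\uparrow\VV$ such that $g_{\La_{n+1}}\le2^{-n}$ on $\La_n$.
Then, $\mu$-almost surely, $h_{\La_n}^\omega$ converges pointwise to some
$h^\omega\in\mathcal H$. This limit is tail measurable. If $\mu$ is
extreme, it is tail trivial \cite[Chapter 7]{Ge}, and so $h^\omega$ is
almost surely equal to a fixed $h$. By (\ref{near}) and Fatou's lemma,
$\mu\in\GG_h$.

(c) The unique tempered field is symmetric. Hence $m_\La^1(x)\to0$ as
$\La\uparrow\VV$. Integration by parts gives
$(Lm_\La^1)(x)=-\langle V'(\omega(x))\rangle$ for $x\in\La$. The
polynomial $V$ is of GHS type. By Lemma \ref{ghs}(a), there is therefore
$\kappa\ge1$, independent of $\La$, with $(\kappa+L)m_\La^1\ge0$ in
$\La$.

Extend $g_\La$ by $1$ off $\La$. Then $(1+L)g_\La=0$ in $\La$, and
convexity yields $(\kappa+L)g_\La^\kappa\le0$ there. Since
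$(\kappa+L_\La)^{-1}$ has nonnegative entries,
$g_\La^\kappa\le m_\La^1$. Thus $g\equiv0$.

Let $\mu,\mu'\in\GG_h$, and let $\zeta$ be as in Lemma \ref{uniq}. Then
$c=\sup_y\E\zeta(y)<\infty$. By Proposition \ref{known}(iii) and Lemma
\ref{ghs}(b),
\[
\E\big[m_\La^{h+\zeta}(x)-m_\La^{h-\zeta}(x)\big]
\le2(1+c)\,m_\La^1(x)\to0 .
\]
Hence $\GG_h=\{\mu_h\}$. If $\mu_h$ is a proper convex combination of two
Gibbs fields, both belong to $\GG_h$. So $\mu_h$ is extreme, and (b)
completes the proof. \hfill$\square$

\subsection{Ergodicity}

\begin{lemma}\label{dyn}
Let $\omega$ and $\omega'$ solve (\ref{sde}) for $x\in\La$, with the same
noise, and with $V$ replaced by potentials $V_x$ such that
$V_x''\ge-\gamma$, $\gamma\in\R$. Put $w=|\omega-\omega'|$. Then, for
$x\in\La$,
\[
\E w_t(x)\le e^{\gamma t}\max_{y\in\La}\E w_0(y)
+e^{(|\gamma|+1)t}g_\La(x)\sup_{y\notin\La,\ \tau\le t}\E w_\tau(y).
\]
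\end{lemma}

\begin{proof}
The noise cancels, and $\dot w+Lw\le\gamma w$ in $\La$ for almost all
times. The matrices $e^{-\tau L_\La}$ are nonnegative, with row sums at
most one. With $j(z)=\sum_{y\notin\La}J_{zy}$, we have
$\int_0^te^{-\tau L_\La}j\,{\rm d}\tau\le e^tR_\La j=e^tg_\La$. The claim
follows from Duhamel's formula.
\end{proof}

{\sc Proof of Theorem \ref{T4}.}
By Theorem \ref{T3}, $g\equiv0$. Put $\gamma=2|r|$. Let $\omega^\La$
solve (\ref{sde}) in $\La$, start from $\omega_0$ there, and be frozen to
$h$ off $\La$. We compare it with the stationary solution, whose law is
$\pi_\La(\cdot|h)$. Lemma \ref{dyn} and Theorem \ref{T3}(a) give
\[
\E|\omega_t^\La(x)-h(x)|\le Ce^{\gamma t},
\]
uniformly in $\La$ and $x$. Applied to $w=|\omega^\La-\omega^{\La'}|$
with $\La\subset\La'$, the lemma now gives $\E w_t(x)\le C_Tg_\La(x)$ for
$t\le T$. We also have
\[
\sup_{t\le T}w_t(x)\le e^{\gamma T}\sum_yJ_{xy}\int_0^Tw_t(y)\,{\rm d}t .
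\]
So each $\omega^\La(x)$ converges in mean in $C[0,T]$, and the limit
$\omega$ is a solution in the stated class. The same estimate compares
$\omega^\La$ with any solution in this class, which proves uniqueness. If
$\omega_0$ has the law $\mu_h$, freeze the spins off $\La$ to $\omega_0$
instead of $h$. These processes have the same limit, and they are
stationary because $\mu_h\in\GG$. Hence $\mu_h$ is stationary.

To prove convergence, we dominate the dynamics by a convex one. Choose an
even $V_0\in C^2(\R)$ such that $V_0''\ge1$, and $V_0'=V'$ outside a
compact set. Then $V-V_0$ is bounded. Put $K_0=\sup|V'-V_0'|$ and
$V^+(u)=V_0(u)-K_0u$, so that $(V^+)'\le V'$. For $\Delta\subset\La$, let
$\nu_\La^\Delta$ be the measure with boundary condition $h$, potential $V$
in $\Delta$, and potential $V^+$ in $\La\setminus\Delta$. We need three
properties of these measures.
\begin{itemize}
\item All exponential moments of $\omega(x)-h(x)$ are bounded uniformly in
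$\Delta$, $\La$ and $x$. This follows as in Theorem \ref{T3}(a), since
(\ref{adm}) leaves room for a bounded change of $V'$.
\item The density ${\rm d}\nu_\La^\emptyset/{\rm d}\nu_\La^\Delta$ has norm
at most $C_\Delta$ in $L^2(\nu_\La^\Delta)$. Indeed, it is proportional to
$\exp\big(K_0\sum_{x\in\Delta}[\omega(x)-h(x)]+O(|\Delta|)\big)$, and the
previous property applies.
\item The dynamics associated with $\nu_\La^\Delta$ has a spectral gap at
least $c_\Delta>0$, uniformly in $\La$. This follows from the
Bakry--\'Emery and Holley--Stroock criteria \cite{BGL}: up to a function
of oscillation $O(|\Delta|)$, the Hamiltonian has Hessian at least one.
\end{itemize}

Let $\omega^+$ have the same initial data, boundary values and noise as
$\omega^\La$. Let it evolve with the potentials of $\nu_\La^\emptyset$
during $[0,t]$, and with those of $\nu_\La^\Delta$ during $[t,t+\tau]$.
The system is cooperative, so $\omega^\La\le\omega^+$. Let $\tilde\omega$
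evolve in the same way as $\omega^+$, but start from $\nu_\La^\emptyset$.
Its law at time $t$ is still $\nu_\La^\emptyset$. Lemma \ref{dyn}, used on
the first interval with $-1$ in place of $\gamma$, gives
\[
\E|\omega^+_{t+\tau}(x)-\tilde\omega_{t+\tau}(x)|\le Ce^{\gamma\tau-t}.
\]
Consequently, for $f\in\mathcal T$,
\[
\E f(\omega^\La_{t+\tau})\le\nu_\La^\Delta(f)
+C_f\big(C_\Delta e^{-c_\Delta\tau}+e^{\gamma\tau-t}\big).
\]
Let $\La\uparrow\VV$ along a sequence on which $\nu_\La^\Delta$ converges
to some $\nu^\Delta$. Then let $t\to\infty$, and afterwards
$\tau\to\infty$. We obtain
$\limsup_{t\to\infty}\E f(\omega_t)\le\nu^\Delta(f)$.

The measures $\nu^\Delta$ obey the uniform moment bounds, and they are
preserved by $\pi_{\Delta'}$ for $\Delta'\subset\Delta$. Their limit points
as $\Delta\uparrow\VV$ thus lie in $\GG_h=\{\mu_h\}$. Hence
$\limsup_{t\to\infty}\E f(\omega_t)\le\mu_h(f)$. The potential
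$V_0(u)+K_0u$ gives the matching lower bound. \hfill$\square$

\section{Resolvent percolation and the geometry of the graph}\label{S6}

In this section $J_{xy}=1$ on all edges. The proof of Theorem \ref{T2}
follows two lemmas.

\subsection{Isolated vertices of large degree}

At a vertex of large degree, resolvent percolation produces an
Erd\H{o}s--R\'enyi graph on its neighbors. We need the following property
of that graph.

\begin{lemma}\label{ER}
Let $\beta\ge1$ be such that $\delta=\beta e^{-(\beta-1)/2}<1/2$. Open each
pair among $n$ points independently with probability $1-e^{-\beta/n}$.
Then two disjoint non-void sets $A,A'$ of points fail to be connected with
probability at most $(2\delta)^{\min\{|A|,|A'|\}}$.
\end{lemma}

\begin{proof}
Let $C(A)$ be the union of the clusters which meet $A$. For $S\supset A$,
\[
\PP_\beta(C(A)=S)=q_\beta(S)\,e^{-\beta|S|(n-|S|)/n},
\]
where $q_\beta(S)$ is the probability that every point of $S$ is joined to
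$A$ within $S$. This event has a witness consisting of fewer than $|S|$
open pairs. The model with parameter $1$ is obtained by retaining each
open pair with a probability which is at least $1/\beta$. Hence
$q_\beta(S)\le\beta^{|S|}q_1(S)$. For $|S|\le n/2$, it follows that
$\PP_\beta(C(A)=S)\le\delta^{|S|}\PP_1(C(A)=S)$. Therefore
\[
\PP_\beta(|C(A)|\le n/2)\le\delta^{|A|}.
\]
If $A$ and $A'$ are not connected, then $|C(A)|\le n/2$ or
$|C(A')|\le n/2$. This has probability at most
$\delta^{|A|}+\delta^{|A'|}$.
\end{proof}

\subsection{A dense graph}

Let ${\sf A}$ be the graph consisting of layers $S_0,S_1,\dots$ of sizes
\[
n_k=\big\lceil(\log(k+2))^{3/5}\big\rceil ,
\]
in which every vertex of $S_k$ is adjacent to every vertex of $S_{k+1}$.

\begin{lemma}\label{anti}
The graph ${\sf A}$ has $p_c=0$ and $b_c=\infty$.
\end{lemma}

\begin{proof}
Let $p>0$. Call $k$ bad if there are subsets of $S_k$ and of $S_{k+1}$,
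each containing at least half of its layer, with no open edge between
them. This has probability at most
$2^{n_k+n_{k+1}}(1-p)^{n_kn_{k+1}/4}$, which is summable since
$n_k^2\ge(\log(k+2))^{6/5}$. So, almost surely, there is $k_0$ such that no
$k\ge k_0$ is bad. By induction, at least half of each later layer is
joined to $S_{k_0}$. Hence there is an infinite cluster, and $p_c=0$.

Now fix $b>0$. Put $B_k=S_0\cup\dots\cup S_k$. Let $E_k$ be the event that
no open pair of resolvent percolation joins $B_k$ to its complement or to
$\infty$. Then $\PP(E_k)=e^{-b\Phi(B_k)}$, where $\Phi=\inf_\La\Phi_\La$,
see (\ref{Phi}). Minimizing a quadratic form, we find
\[
\Phi_\La(S)=\min_{f\in\R^\La}\big\{\|\mathbb I_S-f\|^2+(f,L_\La f)\big\}.
\]
Take $f$ equal to $1$ on $B_k$ and decreasing linearly to $0$ over the next
$l=\lceil\sqrt{n_k}\,\rceil$ layers. This gives
\[
\Phi(B_k)\le l\,n_{k+l}+n_{k+l}^2/l\le Cn_k^{3/2}
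=O\big((\log k)^{9/10}\big).
\]
Consequently, $\sum_i\PP(E_{i^2})=\infty$.

For $i<j$, counting the pairs which are forbidden by both events, we get
\[
\PP(E_{i^2}\cap E_{j^2})=\PP(E_{i^2})\PP(E_{j^2})\,e^{b\Psi_{ij}},\qquad
\Psi_{ij}=\sum_{y\in B_{i^2}}\Big[1-\sum_{z\in B_{j^2}}R(y,z)\Big].
\]
With $\La=B_{(i+1)^2}$, we have $\Psi_{ij}\le\sum_{y\in B_{i^2}}g_\La(y)$.
The degrees in $\La$ are bounded by some $N=O(\log i)$. Extend $g_\La$ by
$1$ off $\La$, and iterate the identity
$g_\La(y)=(1+n(y))^{-1}\sum_{z\sim y}g_\La(z)$. This yields
$g_\La\le(N/(N+1))^{2i}$ on $B_{i^2}$. Thus $\sup_{j>i}\Psi_{ij}\to0$ as
$i\to\infty$.

By the Kochen--Stone lemma \cite{KS}, for every $i_0$, infinitely many
$E_{i^2}$ occur with probability at least
\[
\limsup_{I\to\infty}\ \Big(\sum_{i_0\le i\le I}\PP(E_{i^2})\Big)^2\Big/
\sum_{i_0\le i,j\le I}\PP(E_{i^2}\cap E_{j^2})
\ \ge\ \exp\Big(-b\sup_{j>i\ge i_0}\Psi_{ij}\Big).
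\]
The right-hand side tends to one as $i_0\to\infty$. Hence
$\theta_b\equiv0$.
\end{proof}

{\sc Proof of Theorem \ref{T2}.}
(a) Let $\theta_b\not\equiv0$, $a=\sqrt b$, and $\ell=t_0(a)^{-1/2}\ge a$.
In the system with density $\varrho_{t_0}$ and boundary condition $a$, all
spins lie in $[-\ell,\ell]$. Given their absolute values, the signs form an
Ising model on ${\sf G}$ with couplings at most $\ell^2$ and plus boundary
condition. By Proposition \ref{known}(iv) and (\ref{low}), with
$p=1-e^{-2\ell^2}$,
\[
\ell\,\PP_p(x\text{ is joined to }\VV\setminus\La)
\ge m_\La^a(x;\varrho_{t_0})\ge a\,\Theta_b(x)>0
\]
for all $\La\ni x$. Hence $p_c\le p<1$.

(b) Let $n_*$ be the supremum in the statement. Call a vertex light if its
degree is at most $n_*$, and heavy otherwise. All neighbors of a heavy
vertex are light. For distinct light $y,z$, the paths of length one and two
in (\ref{path}) give
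\[
R(y,z)\ge c\Big[\mathbb I_{y\sim z}
+\sum_{x\ \text{heavy}:\ x\sim y,\,x\sim z}\frac1{n(x)}\Big],
\qquad c=\frac1{2(1+n_*)^2}.
\]
Put $\beta=bc$. Resolvent percolation then dominates the union of the
following independent random graphs: bond percolation with parameter
$1-e^{-\beta}$ on the edges between light vertices, and, for each heavy
$x$, the graph of Lemma \ref{ER} on the neighbors of $x$.

Fix $p\in(p_c,1)$. Take $b$ so large that $\beta\ge1$, $1-e^{-\beta}\ge p$
and $2\delta\le1-p$. Fix a light vertex $o$, and consider the event that $o$
is joined to the set $T_N$ of light vertices at distance more than $N$ from
$o$. In bond percolation with parameter $p$, its probability is bounded from
below by a positive number independent of $N$. Only finitely many heavy
vertices are relevant for it.

One at a time, replace the star of edges at a heavy vertex $x$ by the graph
of Lemma \ref{ER}. We claim that this does not decrease the probability of
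the event. Condition on everything else, and suppose that the event does not
occur without the star. Let $A$ and $A'$ be the sets of neighbors of $x$
joined to $o$ and to $T_N$, respectively. They are disjoint, and we may
assume that they are non-void. The star fails to connect them with
probability at least $(1-p)^{\min\{|A|,|A'|\}}$. By Lemma \ref{ER}, its
replacement fails with at most this probability. This proves the claim.
Letting $N\to\infty$, we obtain $\theta_b(o)>0$. The converse implication is
part (a).

(c) The first graph is ${\sf A}$. For the second, take vertices
$x_1,x_2,\dots$, and join $x_k$ to $x_{k+1}$ by $k$ internally disjoint paths
of length two. The $x_k$, $k\ge2$, are cut vertices, so $p_c^{\rm site}=1$.
Since $\sum_k(1-p^2)^k<\infty$ for all $p>0$, we have $p_c=0$. Every edge has
an endpoint of degree two, so $b_c<\infty$ by (b). \hfill$\square$

\end{document}
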